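\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\etal}{\emph{et al.}\xspace}
\newcommand{\etsp}{\textsc{Euclidean TSP}\xspace}
\newcommand{\mypara}[1]{\medskip\noindent\textsf{\textbf{#1}}}

\title{A Direct Proof of Bitonicity for Euclidean TSP in Narrow Strips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider \etsp for points with distinct integer $x$-coordinates in the
strip $\Reals\times[0,\delta]$. Alkema, De~Berg, Van der Hofstad and
Kisfaludi-Bak showed that some shortest tour is bitonic whenever
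$\delta\leq 2\sqrt2$, and that this fails in every wider strip. Their proof
relies on a computer search, and they asked for a direct one. We give a short
proof by hand, which uses only 2-opt moves, the triangle inequality and the
convexity of $\sqrt{1+z^2}$. It works for all point sets whose
$x$-coordinates are at least~1 apart.
\end{abstract}

%------------------------------------------------------------------------
\section{Introduction}
%------------------------------------------------------------------------
\etsp asks for a shortest tour through a given set $P$ of $n$ points. In the
plane the problem is \textsc{np}-hard~\cite{GGJ76,Pap77}. It can be solved
in $2^{O(\sqrt n)}$ time, and the Exponential-Time Hypothesis rules out
$2^{o(\sqrt n)}$~\cite{BBKK18}. The problem becomes much easier if we only
allow \emph{bitonic} tours, which run once from left to right and once back:
De~Berg~\etal~\cite{BBJW16} compute a shortest such tour in $O(n\log^2 n)$
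time.

It is therefore useful to know when this restriction costs nothing. Classical
sufficient conditions are due to Demidenko and to Van der Veen~\cite{Veen94};
see the survey by Burkard~\etal~\cite{BDDVW98}, where bitonic tours appear as
\emph{pyramidal} tours. These conditions are systems of inequalities on the
distances among four points. Alkema~\etal~\cite{ABHK24,ABK20} found a
geometric condition: it suffices that the points have distinct integer
$x$-coordinates and lie in a horizontal strip of width~$2\sqrt2$, and this
width cannot be increased. They reduce the problem to six families of
configurations. A computer program then subdivides the ranges of the
$y$-coordinates, down to a precision of $0.001$, and two scenarios that the
program cannot settle are analyzed separately. They leave a direct proof as an
open problem, and we are not aware of one in the literature.

\mypara{Our contribution.}
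We give a self-contained proof of this bitonicity
theorem~\cite[Theorem~1]{ABHK24} that needs no computer. (The algorithms for
sparse and random point sets in~\cite{ABHK24} are independent of it, and we do
not treat them.) Our starting point is that in a strip of width $2\sqrt2$, an
edge is at most~2 longer than its projection onto the $x$-axis. The proof has
two parts.
\begin{itemize}
\item \emph{One configuration.} If a suitably chosen shortest tour crosses a
  vertical line more than twice, then the crossing edges form a three-edge
  zigzag and one edge passing by it.
\item \emph{Two moves.} The zigzag can be removed by either of two 2-opt
  moves, and at least one of them does not lengthen the tour.
\end{itemize}

Several ingredients are borrowed. The 2-opt move goes back to
Flood~\cite{Flood56} and Croes~\cite{Croes58}, and the inequality for two
crossing segments in Step~2 is classical as well. From~\cite{ABHK24} we take
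the five-point example for wider strips, the plan of examining an extremal
shortest tour at a single vertical line, and the use of 2-opt on edges that
cross this line in the same direction. Our two moves are the ones used there
for the two exceptional scenarios. Our tie-breaking rule is a geometric version
of a potential function used by \c{C}ela~\etal~\cite{CDW20}. What is new is
the reduction to one configuration (Lemma~\ref{lem:zigzag}) and the proof that
the two moves always suffice (Lemma~\ref{lem:two-moves}).

\mypara{Notation and terminology.}
Throughout, $P$ is a set of $n\geq3$ points in the \emph{$\delta$-strip}
$\Reals\times[0,\delta]$. A point $p$ has coordinates $x(p)$ and $y(p)$. We
call $P$ \emph{spaced} if $|x(p)-x(q)|\geq1$ for all distinct $p,q\in P$. In
particular, a set with distinct integer $x$-coordinates is spaced. A
\emph{separator} is a vertical line that avoids~$P$, and a tour is
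\emph{bitonic} if no separator is crossed by more than two of its edges. An
edge $pq$ has \emph{length} $|pq|$, \emph{span} $|x(p)-x(q)|$, and
\emph{excess}
\[
  e(pq) := |pq|-|x(p)-x(q)|.
\]

%------------------------------------------------------------------------
\section{Bitonicity for spaced point sets}
%------------------------------------------------------------------------
We prove the theorem of Alkema~\etal in the following form. That integrality
can be relaxed to spacing was noted in the concluding remarks
of~\cite{ABHK24}.

\begin{theorem}\label{thm:main}
If $\delta\leq2\sqrt2$, then every spaced point set in the $\delta$-strip has
a shortest tour that is bitonic. If $\delta>2\sqrt2$, then the $\delta$-strip
contains a point set with distinct integer $x$-coordinates on which no
shortest tour is bitonic.
\end{theorem}

We start with the second statement. Take
\[
 p_1=(0,\delta),\quad p_2=(1,0),\quad p_3=(2,\delta/2),\quad
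 p_4=(3,\delta),\quad p_5=(4,0).
\]
Then $|p_1p_4|=|p_2p_5|=3$, and $p_3$ is the midpoint of both $p_2p_4$ and
$p_1p_5$. Put $A:=|p_2p_3|>1$, $B:=|p_1p_3|>2$, and
$D:=|p_1p_2|=|p_4p_5|=\sqrt{1+\delta^2}$. A bitonic tour consists of two
$x$-monotone paths between $p_1$ and $p_5$, so there are four of them:
\begin{align*}
 &(p_1,p_2,p_3,p_5,p_4,p_1)\ \text{and}\ (p_1,p_2,p_5,p_4,p_3,p_1),
   &&\text{of length } 2D+A+B+3,\\
 &(p_1,p_2,p_3,p_4,p_5,p_1)\ \text{and}\ (p_1,p_2,p_4,p_5,p_3,p_1),
   &&\text{of length } 2D+2A+2B.
\end{align*}
The tour $(p_1,p_2,p_5,p_3,p_4,p_1)$ has length $D+A+B+6$. When
$\delta>2\sqrt2$ we have $D>3$, so this tour is shorter than all four.

\medskip
For the first statement we may fix $\delta=2\sqrt2$, since this strip contains
the narrower ones. An edge of span $k\geq1$ whose endpoints differ in height
by $z$ has excess
\[
  f_k(z) := \sqrt{k^2+z^2}-k = \frac{z^2}{\sqrt{k^2+z^2}+k}.
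\]
The function $f_k$ is even and convex on $\Reals$, and strictly increasing on
$[0,\infty)$. The second expression shows that $f_k(z)$ is non-increasing
in~$k$. Hence every edge $pq$ on a spaced set satisfies
\begin{equation}\label{eq:excess}
  0\leq e(pq)\leq f_1(\delta)=2.
\end{equation}

Let $P$ be spaced. Choose a shortest tour $T$ on $P$, breaking ties in favor
of the smallest total span, and give it a direction. Assume that some
separator $\ell$ is crossed by more than two edges of~$T$. Let $u$ and $v$ be
the points of $P$ immediately to the left and to the right of~$\ell$. In
Step~1 we determine the edges that cross $\ell$, and in Step~2 we derive a
contradiction.

%------------------------------------------------------------------------
\mypara{Step~1: Finding a zigzag.}
%------------------------------------------------------------------------
We first look at two crossing edges at a time.

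\begin{observation}\label{obs:exchange}
Let $q_1r_1$ and $q_2r_2$ be two edges of $T$ that cross $\ell$ in the same
direction, where $q_1,q_2$ are the left endpoints. Then
\begin{enumerate}
\item[(i)] $|q_1q_2|+|r_1r_2|>|q_1r_1|+|q_2r_2|$, and
\item[(ii)] $u\in\{q_1,q_2\}$ and $v\in\{r_1,r_2\}$.
\end{enumerate}
\end{observation}
\begin{proof}
Replace the two edges by $q_1q_2$ and $r_1r_2$. This joins tail to tail and
head to head, so it is a 2-opt move and the result is a tour. The total span
drops by $2\omega$, where
\[
  \omega:=\min(x(r_1),x(r_2))-\max(x(q_1),x(q_2))>0.
\]
By the choice of $T$ the new tour must be strictly longer, which is~(i).
By~\eqref{eq:excess} the total excess grows by at most~4, so it follows that
$\omega<2$. If (ii) failed, we would have $\omega\geq2$ because $P$ is spaced.
\end{proof}

This leaves only the configuration in Figure~\ref{fig:zigzag}(i).

\begin{lemma}\label{lem:zigzag}
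After reversing $T$ if necessary, there are points $a,c\in P$ to the left of
$u$ and points $b,d\in P$ to the right of $v$ such that $T$ traverses the edges
$uv$ and $ab$ from left to right, and the edges $cv$ and $ud$ from right to
left. (Possibly $a=c$ or $b=d$.)
\end{lemma}
\begin{proof}
The tour crosses $\ell$ equally often in both directions, and thus at least
twice in each. Consider the edges that cross in one fixed direction. At most
one of them is incident to $u$, since $u$ has one incoming and one outgoing
edge. At most one of them is not incident to $u$, by
Observation~\ref{obs:exchange}(ii). The same holds for~$v$. So exactly two
edges cross $\ell$ in each direction, and the crossing edges include both edges
at $u$ and both edges at~$v$.

Suppose $uv$ is not an edge of $T$. Then the edges at $u$ and $v$ are four
distinct edges, so no other edge crosses~$\ell$. Let $S$ consist of $v$ and
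all points of $P$ to the left of~$u$. Both neighbors of $v$ lie in~$S$. A point
to the left of $u$ is not adjacent to $u$, and its only possible neighbor to
the right of $\ell$ is~$v$. So no edge of $T$ leaves $S$, which is impossible
because $u\notin S$.

Hence $uv$ is an edge, and we direct $T$ so that it goes from $u$ to~$v$. The
other left-to-right edge $ab$ across $\ell$ is incident to neither $u$ nor~$v$.
Finally, let $d$ be the predecessor of $u$ and let $c$ be the successor of~$v$.
The edges $ud$ and $cv$ cross $\ell$, and $d\neq v$ and $c\neq u$ since
$n\geq3$.
\end{proof}

\begin{figure}[t]
\centering
\newcommand{\sixpoints}{%
  \draw[gray] (-2.6,0)--(3.6,0) (-2.6,2.83)--(3.6,2.83);
  \draw[gray,dashed] (0.5,-0.3)--(0.5,3.2) node[above,black]{$\ell$};
  \node[pt,label=above:$a$] (a) at (-2,0.3) {};
  \node[pt,label=left:$c$]  (c) at (-1,2.4) {};
  \node[pt,label=left:$u$]  (u) at (0,1.5)  {};
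  \node[pt,label=right:$v$] (v) at (1,2.4)  {};
  \node[pt,label=below:$d$] (d) at (2,1.1)  {};
  \node[pt,label=above:$b$] (b) at (3,0.15) {};}
\begin{tikzpicture}[scale=0.68,>=stealth,
   pt/.style={circle,fill,inner sep=1.3pt},
   every label/.style={inner sep=1.5pt,font=\small}]
\begin{scope}
  \sixpoints
  \draw[thick,->] (a)--(b); \draw[thick,->] (u)--(v);
  \draw[thick,->] (d)--(u); \draw[thick,->] (v)--(c);
  \node at (0.5,-0.9) {(i)};
\end{scope}
\begin{scope}[xshift=7.2cm]
  \sixpoints
  \draw[thick] (c)--(v) (u)--(d);
  \draw[very thick,red] (a)--(u) (v)--(b);
  \node at (0.5,-0.9) {(ii)};
\end{scope}
\begin{scope}[xshift=14.4cm]
  \sixpoints
  \draw[thick] (a)--(b) (u)--(v);
  \draw[very thick,red] (c)--(u) (v)--(d);
  \node at (0.5,-0.9) {(iii)};
\end{scope}
\end{tikzpicture}
\caption{(i) The four edges of Lemma~\ref{lem:zigzag}. (ii) The result of the
2-opt move on $ab$ and $uv$. (iii) The result of the 2-opt move on $cv$ and
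$ud$. New edges are red.}
\label{fig:zigzag}
\end{figure}

%------------------------------------------------------------------------
\mypara{Step~2: Removing the zigzag.}
%------------------------------------------------------------------------
The next lemma says that the two moves in Figure~\ref{fig:zigzag} cannot both
increase the length.

\begin{lemma}\label{lem:two-moves}
Let $\{a,b,c,d,u,v\}$ be a spaced set in the $2\sqrt2$-strip with
$x(a),x(c)<x(u)<x(v)<x(b),x(d)$, where $a=c$ and $b=d$ are allowed. Then at
least one of the following holds:
\begin{align}
  |au|+|vb| &\leq |ab|+|uv|, \label{eq:first}\\
  |cu|+|vd| &\leq |cv|+|ud|. \label{eq:second}
\end{align}
\end{lemma}
\begin{proof}
Translate $v,b,d$ together to the left until $x(v)-x(u)=1$. The set remains
spaced, the left-hand sides are unchanged, and the right-hand sides do not
grow. So we may assume that $u=(0,s)$ and $v=(1,t)$. In each of the two
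inequalities, the total span on the right now exceeds that on the left by~2.

Since $f_1$ is convex and $s\geq0$, the difference $f_1(z)-f_1(z-s)$ is
non-decreasing in~$z$. Comparing with $z=\delta$ gives
\begin{equation}\label{eq:convex}
  f_1(z)-f_1(z-s)\leq 2-f_1(\delta-s)\qquad\text{for all } z\leq\delta.
\end{equation}

Suppose that \eqref{eq:first} fails, that is, $e(au)+e(vb)>2+e(ab)+e(uv)$.
By reflecting in the line $y=\delta/2$ we may assume that $y(b)\leq t$. Then
$e(vb)\leq f_1(t)$, and \eqref{eq:convex} with $z=t$ yields
\[
  e(au)>2+f_1(t-s)-f_1(t)\geq f_1(\delta-s).
\]
If $y(a)\geq s$, we would have $e(au)\leq f_1(\delta-s)$. Therefore
\begin{equation}\label{eq:a}
  y(a)<s \qquad\text{and}\qquad f_1(\delta-s)<e(au)\leq f_1(s).
\end{equation}
We may also assume that $s\leq t$. Indeed, otherwise we reflect in the line
$x=1/2$ and swap the names $u\leftrightarrow v$, $a\leftrightarrow b$,
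$c\leftrightarrow d$, $s\leftrightarrow t$. This leaves \eqref{eq:first}
and~\eqref{eq:second} unchanged and turns $y(a)<s$ into $y(b)<t$, so the
derivation of~\eqref{eq:a} applies again.

Inequality~\eqref{eq:second} is equivalent to $L+R\leq2$, where
\[
  L:=e(cu)-e(cv)\qquad\text{and}\qquad R:=e(vd)-e(ud).
\]
We first show that $L\leq f_2(s)$.
\begin{itemize}
\item \textbf{Case $y(c)\leq s$.} Put $k:=-x(c)\geq1$ and
  $z:=s-y(c)\in[0,s]$. Then $e(cu)=f_k(z)$, and $e(cv)\geq f_{k+1}(z)$
  because $t\geq s$. As $k+1\leq2k$, the second expression for $f_k$ gives
  $f_k(z)\leq2f_{k+1}(z)$. Hence $L\leq f_{k+1}(z)\leq f_2(s)$.
\item \textbf{Case $y(c)>s$.} By~\eqref{eq:a} we have $c\neq a$ and
  $\delta-s<s$. Since the set is spaced, $x(c)\leq-2$ or $x(a)\leq-2$.
  If $x(c)\leq-2$, then $L\leq e(cu)\leq f_2(\delta-s)\leq f_2(s)$.
  If $x(a)\leq-2$, then $L\leq e(cu)\leq f_1(\delta-s)<e(au)\leq f_2(s)$,
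  again by~\eqref{eq:a}.
\end{itemize}
It remains to show that $R\leq2-f_2(s)$.
\begin{itemize}
\item \textbf{Case $y(d)>t$.} Using $t\geq s$, and then \eqref{eq:convex}
  with $z=s$, we get
  \[
    R\leq e(vd)\leq f_1(\delta-s)\leq 2-f_1(s)\leq2-f_2(s).
  \]
\item \textbf{Case $y(d)\leq t$.} Let $w:=(2,0)$. The segment $ud$ has height
  at most $t$ at $x=1$ and height at least $0$ at $x=2$, so it meets the
  segment~$vw$. Applying the triangle inequality twice at a common point gives
  $|vd|+|uw|\leq|ud|+|vw|\leq|ud|+3$. Since $|uw|=2+f_2(s)$, we get
  \[
    R=|vd|-|ud|+1\leq4-|uw|=2-f_2(s).
  \]
\end{itemize}
Thus $L+R\leq2$, and \eqref{eq:second} holds.
\end{proof}

Now take the points given by Lemma~\ref{lem:zigzag}.
Observation~\ref{obs:exchange}(i) for the edges $ab$ and $uv$ says that
\eqref{eq:first} fails, and for the edges $cv$ and $ud$ it says that
\eqref{eq:second} fails. This contradicts Lemma~\ref{lem:two-moves}. Hence $T$
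is bitonic, and Theorem~\ref{thm:main} is proved.

%------------------------------------------------------------------------
\section{Concluding remarks}
%------------------------------------------------------------------------
The only property of $T$ that we used is that every 2-opt move that lowers its
total span makes it strictly longer. So on a spaced set in a strip of width at
most $2\sqrt2$, every non-bitonic tour admits a 2-opt move that lowers the
total span without increasing the length. As there are finitely many tours,
repeating such moves turns any tour into a bitonic one.

Lemma~\ref{lem:two-moves} also links the theorem to the classical conditions
from the introduction. For consecutive points $u$ and $v$,
inequality~\eqref{eq:first} is one of Van der Veen's inequalities
and~\eqref{eq:second} is one of Demidenko's. Neither system needs to hold in a
strip of width $\delta=2\sqrt2$. On the $x$-coordinates $0,1,2,3$, the heights
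$0,\delta,\delta,0$ violate the first, and the heights $\delta,0,\delta,0$
violate the second. The lemma shows that the two never fail at the same pair
$u,v$, and by Step~1 this is enough.

\end{document}
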